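\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\E}{\mathbf{E}}
\let\Pr\relax
\DeclareMathOperator{\Pr}{\mathbf{Pr}}
\newcommand{\Pro}{\textsc{Pro}}
\newcommand{\Alg}{\textsc{Alg}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Selling at the Departure Rate:\\
A Short Proof of the Prophet Inequality with Uncertain Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A seller offers identical items to a sequence of buyers with \emph{i.i.d.} values, and each item vanishes after its own independent random horizon. Alijani, Banerjee, Gollapudi, Munagala and Wang proved that if the horizons have monotone hazard rates, then an online pricing policy obtains a constant fraction of the welfare of a prophet. Their proof combines four algorithms and gives competitive ratio $52.5$.

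We give a short, self-contained proof that uses one policy and one potential function, and gives competitive ratio $2$. This ratio is optimal, so the proof also closes the gap left open in their work. The policy sells items at the rate at which they are about to depart. In each round, selling and waiting each lower the potential by at most what the policy earns. A variant given by an explicit formula has ratio $3$.
\end{abstract}

\section{Introduction}

Prophet inequalities compare a seller who must answer each buyer on arrival with a prophet who sees all buyers in advance. Classically, an item stays available until it is sold. In many markets it does not: food spoils, and an idle driver leaves for another platform. The prophet then has a second advantage, since it knows which items will last.

Alijani, Banerjee, Gollapudi, Munagala and Wang~\cite{ABGMW} showed that the prophet gains only a constant factor, provided the buyers are \emph{i.i.d.} and items become more likely to leave as they age. The purpose of this paper is to give a simpler proof of their theorem.

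\subsection{Model}

We work in the model of~\cite{ABGMW}. The seller starts with a set $[m]$ of identical items. In round $t=1,2,\ldots$, a unit-demand buyer arrives whose value $X_t\ge0$ is drawn \emph{i.i.d.} from a distribution $V$. Item $i$ has a \emph{horizon} $h_i\in\{1,2,\ldots\}$ drawn from a distribution $H_i$. If it is still unsold, it departs at the end of round $h_i$. The horizons are independent of each other and of the values, and need not be bounded.

The seller knows the distributions and observes departures as they happen. The \emph{welfare} is the total value of the buyers who receive an item. The prophet knows all horizons and values, and chooses a matching of maximum welfare. A policy is \emph{$c$-competitive} if the prophet's expected welfare is at most $c$ times the policy's.

\begin{definition}
The \emph{hazard rate} of item $i$ is $\lambda_i(t)=\Pr[h_i=t\mid h_i\ge t]$, with $\lambda_i(t)=1$ when $\Pr[h_i\ge t]=0$. The distribution $H_i$ has a \emph{monotone hazard rate (MHR)} if $\lambda_i(t)$ is non-decreasing in $t$.
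\end{definition}

We describe prices by quantiles. Write $X_t=g(Y_t)$, where $g$ is non-increasing and the $Y_t$ are independent and uniform on $(0,1)$. \emph{Pricing at quantile $q$} means that buyer $t$ buys exactly when $Y_t\le q$. This is a posted price, with ties broken at random if $V$ has atoms, as in~\cite{ABGMW}.

\subsection{Main Result: An Optimal Prophet Inequality}

In Section~\ref{sec:main} we prove the main theorem of~\cite{ABGMW}, with $2$ in place of $52.5$.

\begin{theorem}\label{thm:main}
For any $m\ge1$, any independent MHR horizons (not necessarily identically distributed), and any value distribution $V$, there is a $2$-competitive online pricing policy.
\end{theorem}

The policy is defined through an optimal stopping problem, which we do not claim can be solved in polynomial time. In Section~\ref{sec:explicit} we show that the same analysis covers an efficient variant.

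\begin{theorem}\label{thm:explicit}
In the same setting, an explicit pricing policy is $3$-competitive. If all horizons are at most $n$, it uses $O(mn)$ arithmetic operations and one quantile of $V$ per round.
\end{theorem}

\subsection{Tightness}

For one item with a geometric horizon of mean $\mu$, no policy has a worst-case ratio below $2-1/\mu$~\cite{ABGMW}. Hence the constant in Theorem~\ref{thm:main} cannot be lowered. This answers the first open question of~\cite{ABGMW}, which asks to close the gap between their upper and lower bounds. The lower bound plays no part in our proofs.

\subsection{Technical Highlights}

Two ideas come from~\cite{ABGMW}: sales should keep pace with departures, and the items to sell can be chosen by simulating departures. That paper carries them out by cutting time into stages in which the expected supply halves. It needs separate algorithms for odd stages, even stages, stages of length one, and the last stage. The analysis uses Chernoff bounds, a relaxation for each stage, and a single-item theorem proved by second-order stochastic dominance. We need none of these steps.

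\paragraph{One potential.} Suppose each buyer has value $1$ with probability $p$, and value $0$ otherwise. The general case follows by integration. For any time $\tau$, the prophet earns at most the number of valuable buyers up to $\tau$, plus the number of items that outlast $\tau$. Our potential is the best such bound in expectation, over stopping times $\tau$. Let $r$ be the highest average rate at which the current stock can depart before a stopping time. Selling at rate $r$ earns $\min(p,r)$ per round. We show that the potential loses at most $\min(p,r)$ to the passage of time, and at most $\min(p,r)$ to the sale. These two losses are the factor $2$.

\paragraph{Selling is no worse than waiting.} The MHR condition is used only to bound the second loss. Imagine removing, right now, the items that would depart within $\tau$ rounds in a simulation. This leaves the same items as waiting for $\tau$ rounds would, but they are younger. So it costs no more than waiting, which costs at most $p$ per round. Submodularity turns this bound for a set of items into a bound for a single sale.

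\subsection{Related Work}

Prophet inequalities go back to Krengel and Sucheston~\cite{KS}, and the \emph{i.i.d.} case to Hill and Kertz~\cite{HK}. Unknown horizons were studied by Hajiaghayi, Kleinberg and Sandholm~\cite{HKS}. The closest work is~\cite{ABGMW}, and we know of no other proof of its multi-item theorem. Giambartolomei, Mallmann-Trenn and Saona~\cite{GMS} simplify its single-item result and extend that result beyond MHR horizons. Other models of uncertain supply include auctions in which a random number of items arrive online~\cite{BBR}, and stationary markets in which goods arrive and perish at Poisson rates~\cite{KSSW}.

Our tools have standard origins. The rate $r$ is an undiscounted Gittins index~\cite{Gittins} of the departure process, and the potential is analogous to Whittle's retirement formulation~\cite{Whittle} of that index. The submodularity argument is an instance of Topkis's principle for minimization over a lattice~\cite{Topkis}. Charging each sale for the drop in a benchmark follows the balanced thresholds of Kleinberg and Weinberg~\cite{KW}. Pricing by quantiles, and comparing with the prophet one value level at a time, appear for example in~\cite{CSZ}. Lemma~\ref{lem:decouple} is a decoupling inequality of a familiar kind~\cite{dlPG}. We prove everything that we use.

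\section{Prophet Inequality for Any Number of Items}
\label{sec:main}

This section proves Theorem~\ref{thm:main}. We define the policy in Section~\ref{sec:policy} and the potential in Section~\ref{sec:upper}. Section~\ref{sec:losses} bounds the two losses, and Section~\ref{sec:proof} adds them up.

\subsection{Departure Rates and the Policy}
\label{sec:policy}

To simulate departures, let $\xi_1,\xi_2,\ldots$ be independent uniform points of $[0,1]^m$. For $t\ge1$ and $k\ge0$, put
\[
D_t(k)=\{\,i\in[m] : \xi_{j,i}\le\lambda_i(t+j-1)\text{ for some }1\le j\le k\,\}.
\]
If the items of $A$ are present in round $t$ and none is sold, then those that depart in the next $k$ rounds are distributed as $A\cap D_t(k)$. The set $D_t(k)$ grows with $k$. By the MHR condition, it also grows with $t$.

A \emph{stopping time} is an integer random variable $\tau\ge0$ with finite mean, such that the event $\{\tau\le k\}$ is determined by $\xi_1,\ldots,\xi_k$ for each $k$. Every stopping time $\tau\ge1$ gives a vector of departure rates
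\[
x_i=\frac{\Pr[i\in D_t(\tau)]}{\E[\tau]},\qquad i\in[m].
\]
Let $R_t\subseteq[0,1]^m$ be the closure of the set of these vectors, so that $R_t$ is compact. Write $x(A)=\sum_{i\in A}x_i$, and define the \emph{departure rate} of $A$ to be
\[
r_t(A)=\max_{x\in R_t}x(A).
\]
Then $r_t(A)$ is monotone in $A$, and
\begin{equation}\label{eq:rate}
\E|A\cap D_t(\tau)|\le r_t(A)\,\E[\tau]\qquad\text{for every stopping time }\tau\ge1.
\end{equation}

\begin{algorithm}[htbp]
\DontPrintSemicolon
\For{each round $t$ in which the stock $A$ of unsold, undeparted items is nonempty}{
  Choose $x\in R_t$ with $x(A)=r_t(A)$\;
  Price at quantile $\min(1,x(A))$\;
  If the buyer accepts, hand over item $i\in A$ with probability $x_i/x(A)$\;
}
\caption{\textsc{SellAtDepartureRate}}\label{alg:main}
\end{algorithm}

Our policy is Algorithm~\ref{alg:main}. Note that it sells item $i$ in the current round with probability at most $x_i$.

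\begin{example}
For geometric horizons with hazard rates $\lambda_i$, every stopping time satisfies $\Pr[i\in D_t(\tau)]\le\lambda_i\E[\tau]$, with equality for $\tau=1$. The policy therefore prices at quantile $\min(1,\sum_{i\in A}\lambda_i)$, and can pick item $i$ with probability proportional to $\lambda_i$.
\end{example}

\subsection{An Upper Bound for the Prophet}
\label{sec:upper}

Fix $p\in(0,1]$, and call buyer $t$ \emph{high} if $Y_t\le p$. Let $\Pro(p)$ and $\Alg(p)$ be the expected numbers of high buyers served by the prophet and by the policy. Define
\[
C_t(A,\tau)=\E\bigl[\,p\tau+|A\setminus D_t(\tau)|\,\bigr],
\qquad
U_t(A)=\inf_\tau C_t(A,\tau),
\]
where the infimum is over all stopping times. The function $U_t$ is our potential. Taking $\tau=0$ shows that $0\le U_t(A)\le|A|$.

\begin{lemma}\label{lem:prophet}
$\Pro(p)\le U_1([m])$.
\end{lemma}
\begin{proof}
Generate the horizons as $h_i=\min\{k: i\in D_1(k)\}$, independently of the buyers, and let $\tau$ be a stopping time. The expected number of high buyers among the first $\tau$ is $p\E[\tau]$. Each later buyer who is served uses a distinct item with $h_i>\tau$, that is, an item outside $D_1(\tau)$. Hence $\Pro(p)\le C_1([m],\tau)$.
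\end{proof}

\begin{lemma}\label{lem:shape}
$U_t(A)$ is non-increasing in $t$ and submodular in $A$.
\end{lemma}
\begin{proof}
The first claim holds because $D_t(k)$ grows with $t$. For the second, take sets $A,B$ and stopping times $\sigma,\tau$. Their maximum $\sigma\vee\tau$ and minimum $\sigma\wedge\tau$ are stopping times, and
\[
C_t(A\cup B,\sigma\vee\tau)+C_t(A\cap B,\sigma\wedge\tau)\le C_t(A,\sigma)+C_t(B,\tau).
\]
Indeed, the terms in $p$ agree, and an item of $A\cap B$ contributes equally to both sides. An item in just one of the two sets contributes no more on the left, since $D_t(\sigma\vee\tau)$ contains both $D_t(\sigma)$ and $D_t(\tau)$. Taking infima gives $U_t(A\cup B)+U_t(A\cap B)\le U_t(A)+U_t(B)$.
\end{proof}

\subsection{The Cost of Waiting and the Cost of Selling}
\label{sec:losses}

\begin{lemma}[Waiting]\label{lem:wait}
For every stopping time $\tau\ge1$,
\[
U_t(A)-\E\bigl[U_{t+\tau}(A\setminus D_t(\tau))\bigr]\le p\E[\tau]-\max(0,\,p-r_t(A)).
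\]
In particular, for $\tau=1$ the left side is at most $\min(p,r_t(A))$.
\end{lemma}
\begin{proof}
Fix $\varepsilon>0$ and extend $\tau$ as follows. If $\tau=k$ and $A\setminus D_t(k)=B$, continue with a stopping time that attains $U_{t+k}(B)$ to within $\varepsilon$, applied to the fresh sequence $\xi_{k+1},\xi_{k+2},\ldots$. The total duration $\sigma\ge1$ satisfies
\[
C_t(A,\sigma)\le p\E[\tau]+\E\bigl[U_{t+\tau}(A\setminus D_t(\tau))\bigr]+\varepsilon .
\]
This also shows that $\sigma$ has finite mean, so it is a stopping time and $C_t(A,\sigma)\ge U_t(A)$. If $p>r_t(A)$, then \eqref{eq:rate} gives the stronger bound
\[
C_t(A,\sigma)\ge|A|+(p-r_t(A))\E[\sigma]\ge U_t(A)+p-r_t(A).
\]
Combine the upper and lower bounds on $C_t(A,\sigma)$, and let $\varepsilon\to0$.
\end{proof}

\begin{lemma}[Selling]\label{lem:sell}
For $i\in A$, let $\Delta_i=U_t(A)-U_t(A\setminus\{i\})$. Then $\Delta_i\ge0$, and every $x\in R_t$ satisfies
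\[
\sum_{i\in A}x_i\Delta_i\le\min(p,x(A)).
\]
\end{lemma}
\begin{proof}
Deleting an item lowers each $C_t(A,\tau)$ by an amount in $[0,1]$. So $\Delta_i\in[0,1]$, which gives the bound $x(A)$.

For the bound $p$, by continuity we may assume that $x$ comes from a stopping time $\tau\ge1$. Let $D=A\cap D_t(\tau)$, and delete the items of $D$ from $A$ one at a time. By submodularity, deleting $i$ lowers $U_t$ by at least $\Delta_i$. Therefore
\[
\E[\tau]\sum_{i\in A}x_i\Delta_i
=\E\Bigl[\sum_{i\in D}\Delta_i\Bigr]
\le U_t(A)-\E[U_t(A\setminus D)]
\le U_t(A)-\E[U_{t+\tau}(A\setminus D)]
\le p\E[\tau].
\]
The last two steps use Lemma~\ref{lem:shape} and Lemma~\ref{lem:wait}, respectively.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}
Let $A_t$ be the stock at the start of round $t$. Let $B_t\subseteq A_t$ be the stock after buyer $t$ has left, but before that round's departures. Condition on the history before round $t$. Since $p\le1$, buyer $t$ is high and served with probability
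\[
\delta_t=\min(p,r_t(A_t)).
\]
Item $i$ is sold with probability at most $x_i$, where $x(A_t)=r_t(A_t)$. So Lemma~\ref{lem:sell} gives
\begin{equation}\label{eq:sale}
\E[U_t(A_t)-U_t(B_t)]\le\delta_t .
\end{equation}
About the horizons of the items in $B_t$, the history reveals only that they are at least $t$. Given $B_t$, the next stock $A_{t+1}$ is therefore distributed as $B_t\setminus D_t(1)$, for a fresh simulation. Since $r_t(B_t)\le r_t(A_t)$, Lemma~\ref{lem:wait} with $\tau=1$ gives
\begin{equation}\label{eq:time}
\E[U_t(B_t)-U_{t+1}(A_{t+1})]\le\delta_t .
\end{equation}
Add \eqref{eq:sale} and \eqref{eq:time}, remove the conditioning, and sum over $t\le T$:
\[
U_1([m])\le2\sum_{t\le T}\E[\delta_t]+\E[U_{T+1}(A_{T+1})]
\le2\,\Alg(p)+\sum_{i=1}^m\Pr[h_i>T].
\]
Letting $T\to\infty$ and applying Lemma~\ref{lem:prophet}, we obtain $\Pro(p)\le2\,\Alg(p)$.

The policy does not depend on $p$, so this holds for all $p\in(0,1]$, and trivially for $p=0$. For $v\ge0$, let $p(v)=\Pr[X_1>v]$. Up to a null event, $X_t>v$ exactly when $Y_t\le p(v)$. The welfare of a matching is the integral over $v\ge0$ of the number of served buyers with value above $v$. Hence the prophet's expected welfare is
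\[
\int_0^\infty\Pro(p(v))\,\mathrm dv\le2\int_0^\infty\Alg(p(v))\,\mathrm dv,
\]
and the right side is twice the expected welfare of the policy.
\end{proof}

\section{An Explicit Policy (Proof of Theorem~\ref{thm:explicit})}
\label{sec:explicit}

We now restrict Algorithm~\ref{alg:main} to constant stopping times $\tau=k$. That is, we choose $k$ to attain
\[
s_t(A)=\max_{k\ge1}\ \frac1k\sum_{i\in A}\Pr[h_i<t+k\mid h_i\ge t],
\]
and use the corresponding vector $x\in R_t$. The maximum exists because the $k$-th term is nonnegative and at most $m/k$. If all horizons are at most $n$, only $k\le n$ need be tried, which takes $O(mn)$ operations.

\begin{lemma}\label{lem:decouple}
$r_t(A)\le2s_t(A)$.
\end{lemma}
\begin{proof}
Fix a stopping time $\tau\ge1$. Let $T_i=\min\{k:i\in D_t(k)\}$, and let $T_i'$ be a copy of $T_i$ that is independent of all the $\xi_j$. Conditioned on $\min(\tau,T_i,T_i')\ge k$, each of the events $T_i=k$ and $T_i'=k$ has probability $\lambda_i(t+k-1)$. Summing over $k$ gives $\Pr[T_i\le\min(\tau,T_i')]=\Pr[T_i'\le\min(\tau,T_i)]$, and so
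\[
\Pr[T_i\le\tau]\le\Pr[T_i\le\min(\tau,T_i')]+\Pr[T_i'\le\tau]\le2\Pr[T_i'\le\tau].
\]
Since $T_i'$ is independent of $\tau$, conditioning on $\tau$ shows that $\sum_{i\in A}\Pr[T_i'\le\tau]\le s_t(A)\E[\tau]$. Thus $\E|A\cap D_t(\tau)|\le2s_t(A)\E[\tau]$ for every such $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Repeat Section~\ref{sec:proof} with $\delta_t=\min(p,s_t(A_t))$. Inequality \eqref{eq:sale} is unchanged, because Lemma~\ref{lem:sell} holds for every $x\in R_t$. The right side of \eqref{eq:time} becomes $\min(p,r_t(A_t))$, which is at most $2\delta_t$ by Lemma~\ref{lem:decouple}. The total loss per round is at most $3\delta_t$, so the ratio is at most $3$.
\end{proof}

\section{Conclusions}

For \emph{i.i.d.} buyers and independent MHR horizons, the optimal competitive ratio is $2$, and it is attained by selling at the departure rate.

Two questions remain. First, does the explicit policy of Section~\ref{sec:explicit}, or some other polynomial-time policy, also have ratio $2$? Second, our prices react to the current stock, whereas the policy of~\cite{ABGMW} can fix its price schedule in advance. What is the best ratio for such schedules?

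\begin{thebibliography}{99}

\bibitem{ABGMW} R.~Alijani, S.~Banerjee, S.~Gollapudi, K.~Munagala, and K.~Wang. Predict and match: Prophet inequalities with uncertain supply. \emph{Proc. ACM Meas. Anal. Comput. Syst.} 4(1), 2020. arXiv:2001.06779.

\bibitem{BBR} M.~Babaioff, L.~Blumrosen, and A.~Roth. Auctions with online supply. arXiv:0905.3429, 2009.

\bibitem{CSZ} J.~Correa, R.~Saona, and B.~Ziliotto. Prophet secretary through blind strategies. In \emph{SODA}, 2019.

\bibitem{dlPG} V.~H. de la Pe\~na and E.~Gin\'e. \emph{Decoupling: From Dependence to Independence}. Springer, 1999.

\bibitem{GMS} G.~Giambartolomei, F.~Mallmann-Trenn, and R.~Saona. IID prophet inequality with random horizon: Going beyond increasing hazard rates. arXiv:2407.11752, 2024.

\bibitem{Gittins} J.~C. Gittins. Bandit processes and dynamic allocation indices. \emph{J. Roy. Statist. Soc. Ser. B} 41, 1979.

\bibitem{HKS} M.~Hajiaghayi, R.~Kleinberg, and T.~Sandholm. Automated online mechanism design and prophet inequalities. In \emph{AAAI}, 2007.

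\bibitem{HK} T.~P. Hill and R.~P. Kertz. Comparisons of stop rule and supremum expectations of i.i.d. random variables. \emph{Ann. Probab.} 10, 1982.

\bibitem{KSSW} K.~Kessel, A.~Saberi, A.~Shameli, and D.~Wajc. The stationary prophet inequality problem. arXiv:2107.10516, 2021.

\bibitem{KW} R.~Kleinberg and S.~M. Weinberg. Matroid prophet inequalities. In \emph{STOC}, 2012.

\bibitem{KS} U.~Krengel and L.~Sucheston. Semiamarts and finite values. \emph{Bull. Amer. Math. Soc.} 83, 1977.

\bibitem{Topkis} D.~M. Topkis. Minimizing a submodular function on a lattice. \emph{Oper. Res.} 26, 1978.

\bibitem{Whittle} P.~Whittle. Multi-armed bandits and the Gittins index. \emph{J. Roy. Statist. Soc. Ser. B} 42, 1980.

\end{thebibliography}

\end{document}
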